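# Reconstructing hv-convex polyominoes in time nearly linear in the grid size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reconstruct an hv-convex polyomino from its $m$ row sums and $n$ column sums in deterministic time $O(mn\log^5(mn))$. The previous best bound, due to Chrobak and Dürr, was $O(mn\min(m^2,n^2))$. For $m=\Theta(n)$ this lowers the exponent from 4 to 2. We also prove that exponent 2 is optimal under the Orthogonal Vectors Hypothesis, even for deciding whether a solution exists.

## 1. Introduction

An *hv-convex polyomino* is an edge-connected set of grid cells that meets every row and column in an interval. Given $r_1,\dots,r_m$ and $c_1,\dots,c_n$, a *realization* is an hv-convex polyomino with these row and column sums. As usual, we assume $m,n\ge2$, $1\le r_i\le n$, $1\le c_j\le m$ and $\sum r_i=\sum c_j$.

**Previous results.** Barcucci, Del Lungo, Nivat and Pinzani [3] gave the first polynomial algorithm, with time $O(m^4n^4)$. Chrobak and Dürr [5] improved this to $O(mn\min(m^2,n^2))$, and to $O(m+n)$ when some row is full. Later work treats 8-connected sets [4]. For sets that are 8-connected but are *not* polyominoes, time $O(mn\min(m,n))$ is known [2]. To my knowledge, the bound of [5] has remained the best for general hv-convex polyominoes, and no superlinear conditional lower bound was known for the decision problem.

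**New results.** We use the standard RAM with logarithmic word size.

**Theorem 1.** A deterministic algorithm finds a realization, or reports that none exists, in time $O(mn\log^5(mn))$.

This improves on [5] by a factor of $\min(m,n)^2/\log^5(mn)$. The older bound is preferable only when one side of the grid is polylogarithmic in the other.

The Orthogonal Vectors problem (OV) asks, given two lists of $N$ subsets of $[d]$, whether some set of the first list is disjoint from some set of the second. The OV Hypothesis says that no algorithm solves it in time $N^{2-\varepsilon}d^{O(1)}$ for a fixed $\varepsilon>0$. It follows from the Strong Exponential Time Hypothesis [10].

**Theorem 2.** OV reduces in time $O(Nd)$ to deciding whether a realization exists, with $m,n=\Theta(Nd)$. Hence, under the OV Hypothesis, no algorithm decides existence in time $O((mn)^{1-\varepsilon})$ for a fixed $\varepsilon>0$.

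**Method.** Chrobak and Dürr guess a cell of the polyomino in the first column and another in the last column. For each pair they solve a 2SAT instance of size $O(mn)$. We search over all pairs by repeated bisection. At each depth, only $O(mn)$ constraints in total, over all search nodes, are not yet 2SAT constraints. The main work is to compress everything else at a node to a size nearly linear in the number of these constraints.

The four-corner encoding and the double count of rows against columns come from [5]. Pairing cells at distance $r_i$ or $c_j$ goes back to [3]. Other borrowed tools are credited where they are used.

## 2. A Boolean formula

Number rows from the top and columns from the left. Each cell has variables $A_{ij},B_{ij},C_{ij},D_{ij}$. They say that the cell lies in the upper-left, upper-right, lower-left or lower-right corner of the complement of the polyomino. The formula $\Phi$ has three parts.

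1. **Corner clauses.** These are $A_{ij}\Rightarrow A_{i-1,j}$ and $A_{ij}\Rightarrow A_{i,j-1}$, whenever the cells exist, and their mirror images for $B,C,D$.

2. **Row and column equations.**
$$A_{ij}+C_{ij}+B_{i,j+r_i}+D_{i,j+r_i}=1\qquad(1\le j\le n-r_i),$$
$$A_{ij}+B_{ij}+C_{i+c_j,j}+D_{i+c_j,j}=1\qquad(1\le i\le m-c_j).$$
Each is written as one "at least one" clause and six "not both" clauses.

3. **Unit clauses.** A variable that does not occur in both a row equation and a column equation is false. For $i<m$ and $j<n$, we also require
$$\neg B_{i,j+1}\ \text{ if }\sum_{a\le i}r_a=\sum_{b\le j}c_b,\qquad \neg A_{ij}\ \text{ if }\sum_{a\le i}r_a=\sum_{b>j}c_b. \tag{1}$$

Each variable occurs in at most one row equation and at most one column equation. There are $mn-\sum r_i$ equations of each sort.

**Lemma 1.** Every realization gives a satisfying assignment of $\Phi$. Conversely, in a satisfying assignment, the cells with no true variable form a realization.

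*Proof.* The complement of a realization is a disjoint union of four regions satisfying the corner clauses [5, Lemma 1]. Cells to the left of a row's interval lie in $A\cup C$, and cells to its right lie in $B\cup D$. Suppose row $i$ occupies columns $t+1,\dots,t+r_i$. Then $(i,j)$ is to its left exactly when $j\le t$, and $(i,j+r_i)$ is to its right exactly when $j>t$. So the row equations hold and every true variable occurs in one. The same applies to columns. A violation of (1) would split the polyomino into two parts sharing no row or column.

Conversely, take a satisfying assignment. Row $i$ contains exactly $n-r_i$ true variables. Two true variables of one cell cannot share an equation, so they would have to be $A,D$ or $B,C$. The corner clauses would then give at least $n+1$ true variables in that row. Thus the four regions are disjoint. Their complement is hv-convex and has the required sums.

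It remains to show that consecutive rows overlap. Suppose row $i$ ends in column $j$ and row $i+1$ lies to the right of column $j$. The corner clauses force $(i,j+1)\in B$ and $(i+1,j)\in C$. So the first $i$ rows and the first $j$ columns contain the same occupied cells, contrary to (1). The other case is the mirror image. ∎

A *state* is a partial assignment obtained by setting some variables to false and running unit propagation on $\Phi$ to completion without conflict. Unassigned variables and their literals are *live*.

An equation with a true variable has no live variable. Every other equation is called *open* and has at least two live variables. An open equation is *binary* if it has exactly two, and *hard* otherwise.

**Lemma 2.** In every state, the number of hard column equations is at most twice the number of hard row equations.

*Proof.* Each true variable satisfies exactly one equation of each sort, and no equation has two true variables. So there are equally many open row and column equations. Each live variable lies in exactly one open equation of each sort. Hence the sum of (number of live variables $-\,2$) is the same over open row equations as over open column equations. A binary equation contributes 0, and a hard one contributes 1 or 2. ∎

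What remains of $\Phi$ in a state consists of two-literal clauses and the "at least one" clauses of the hard equations. For live literals, write $u\le w$ if the two-literal clauses give a chain of implications from $u$ to $w$. Write $u\equiv w$ if $u\le w\le u$. The literals are *comparable* if $u\le w$ or $w\le u$.

A state is *consistent* if no live literal satisfies $u\equiv\neg u$. A state that extends to a satisfying assignment is consistent. By the 2SAT algorithm [1], a consistent state without hard equations extends to a satisfying assignment, which can be found in time $O(mn)$.

Truth propagates forwards along implications and falsity propagates backwards. Therefore:

> (†) A chain of implications whose two ends are live contains only live literals.

## 3. The order of incomparable literals

Fix a state. The *type* of a literal is its letter together with its sign, so there are eight types.

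Let $u,w$ be incomparable live literals of the same type. By (†), no chain of corner clauses relates them. So one cell is strictly north-east of the other if the letter is $A$ or $D$, and strictly north-west if it is $B$ or $C$. Define their *clockwise order* in either of two equivalent ways:

- by increasing column for $A,B$ and decreasing column for $C,D$;
- by increasing row for $B,D$ and decreasing row for $A,C$.

Write $u\lhd w$ if $u$ comes first, using clockwise order for positive literals and its reverse for negative literals. The notation $u\lhd w$ always implies that $u,w$ are incomparable and have the same type.

The *exit equation* of a positive literal is the row equation of its variable, and its *entry equation* is the column equation. For negative literals the roles are exchanged.

If the exit equation of $u$ is binary, let $\varphi u$ be the literal of the other live variable whose sign is opposite to that of $u$. Then $\varphi u\equiv u$, and the exit equation of $u$ is the entry equation of $\varphi u$. Thus $\varphi$ is injective, and $\varphi^{-1}w$ exists exactly when the entry equation of $w$ is binary.

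**Lemma 3.** Each live literal has numbers $\operatorname{out}(u),\operatorname{in}(u)\in\{1,\dots,5\}$, computable in constant time from the live variables of its exit and entry equations respectively. Each number is odd exactly when its equation is binary. For $u,w$ of the same type:

- (a) If $u\lhd w$, then $\operatorname{out}(u)\le\operatorname{out}(w)$ and $\operatorname{in}(u)\le\operatorname{in}(w)$.
- (b) If $\operatorname{out}(u)=\operatorname{out}(w)$ is odd, then $\varphi u,\varphi w$ have the same type and the same value of $\operatorname{in}$.
- (c) If $\operatorname{in}(u)=\operatorname{in}(w)$ is odd and $u\lhd w$, then $\varphi^{-1}u\lhd\varphi^{-1}w$.

*Proof.* Within an equation, a variable has a *twin* (same cell), an *opposite* (letter of the diagonally opposite corner) and a *neighbour* (the remaining variable). These relations are symmetric. Define the rank of a live variable in an equation as follows.

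| Other live variables | Rank |
|---|---|
| neighbour only | 1 |
| neighbour and opposite only | 2 |
| opposite only | 3 |
| twin and at least one more | 4 |
| twin only | 5 |

Suppose $A_p\lhd A_q$, so cell $q$ is north-east of cell $p$. Their column equations involve $A_p,B_p,C_{p'},D_{p'}$ and $A_q,B_q,C_{q'},D_{q'}$, where $p'$ is in a column to the left of $q'$. Let $a,b$ be the ranks of $A_p,A_q$ in these equations. We show $a\le b$. Every variable in the two equations is live or false.

We have $B_p\Rightarrow B_q$, so $a\ge4$ implies $b\ge4$. Also $a\ne5$, since otherwise
$$\neg A_p\le B_p\le B_q\le\neg A_q.$$
It remains to exclude $b<a\le3$. In that case $D_{p'}$ and $C_{q'}$ are live.

- If $p'$ is not in a higher row than $q'$, then $C_{q'}\Rightarrow C_{p'}$. So $C_{p'}$ is live, $a=2$ and $b=1$. This gives $\neg A_q\le C_{q'}\le C_{p'}\le\neg A_p$.
- Otherwise $D_{p'}\Rightarrow D_{q'}$. So $D_{q'}$ is live, $b=2$ and $a=3$. This gives $\neg A_p\le D_{p'}\le D_{q'}\le\neg A_q$.

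Both conclusions contradict incomparability.

Reflections and transposition carry this argument to every letter and both sorts of equation. Negation preserves incomparability. So, for each type and sort of equation, the rank is monotone along $\lhd$ in a fixed direction. Define $\operatorname{out}$ and $\operatorname{in}$ as the rank, or 6 minus the rank, so that (a) holds.

An odd rank identifies the other live variable as twin, opposite or neighbour. This proves (b).

In (c), the two preimages likewise have the same type, and they are incomparable. They are not twins of $u,w$, because two cells unrelated by the corner clauses of one letter are related by those of its twin. Thus we pass between $\{A,C\}$ and $\{B,D\}$ keeping the rows, or between $\{A,B\}$ and $\{C,D\}$ keeping the columns. This reverses clockwise order. The sign also changes, so $\lhd$ is preserved. ∎

## 4. Two lemmas on linear orders

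In this section, $P$ is a set of $s$ elements with a preorder $\le$. We are given a linear order $\prec$ such that comparable elements with $u\prec w$ satisfy $u\le w$.

A linear order *flips* a pair $u\prec w$ if it puts $w$ first. We write $\pi(u)$ for the position of $u$ in a linear order $\pi$.

The next construction is the join in the weak order on permutations; compare Markowsky [8].

**Lemma 4.** Let the linear orders $\pi,\pi'$ agree on all incomparable pairs. In time $O(s\log^2s)$ one can compute an order $\pi\vee\pi'$ that agrees with them on incomparable pairs and flips every pair flipped by either. Dually, one can compute an order $\pi\wedge\pi'$ that agrees with them on incomparable pairs and leaves unflipped every pair left unflipped by either.

*Proof.* Write $u\to w$ if $u\prec w$ and at least one of $\pi,\pi'$ flips the pair. Insert the elements into a list $\sigma$ in increasing $\prec$-order. Put $w$ immediately before the earliest listed $z$ with $z\to w$, or at the end if there is none. Then $\sigma$ flips all required pairs.

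We claim that if $\sigma$ flips $u\prec w$, there is a $\to$-path from $u$ to $w$. Use induction on $w$. Say $w$ was inserted immediately before $z$. Then $u=z$, or $u$ follows $z$ in $\sigma$. The first case is immediate. In the second case, if $u\prec z$, apply induction to $u,z$. If $z\prec u$, then $\sigma$ does not flip this pair, so $z$ precedes $u$ in both $\pi$ and $\pi'$. As $w$ precedes $z$ in one of them, $u\to w$.

Now suppose $\sigma$ flips an incomparable pair $u\prec w$. Take a shortest $\to$-path from $u$ to $w$, and suppose it has at least two steps. A step flipped by both orders could be merged with an adjacent step. So each step is flipped by exactly one order and therefore joins comparable elements. This gives $u\le w$, a contradiction. Hence $u\to w$, and both orders flip the pair. This proves agreement on incomparable pairs.

To implement the insertions, keep $\sigma$ in a balanced tree supporting position queries. Keep a segment tree over each of $\pi,\pi'$, storing in every range its $\sigma$-earliest inserted element. Insertions do not change the relative order of old elements. Each insertion therefore takes $O(\log s)$ comparisons, each costing $O(\log s)$.

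For $\wedge$, reverse both inputs, apply $\vee$, and reverse the output. ∎

A *hub* is a pair of partial integer functions $(\alpha,\omega)$ on $P$ such that
$$\alpha(u)\le\omega(w)\quad\Longrightarrow\quad u\le w.$$
It *covers* the pairs $(u,w)$ satisfying the left side. Throughout, an inequality between partial functions includes the assertion that both values are defined. Hubs play the role of the separator paths in Thorup's reachability oracle [9].

The *closure* of a hub is
$$\alpha^*(u)=\min_{v\ge u}\alpha(v),\qquad \omega^*(w)=\max_{v\le w}\omega(v).$$
It is a hub covering every pair that was covered before. If it covers $(u,w)$, it also covers every $(u_0,w_0)$ with $u_0\le u$ and $w\le w_0$. Given a digraph representing $\le$, the closure is computed in linear time by two passes over its strong components.

**Lemma 5.** Let $\kappa,\kappa'$ be partial maps from $P$ to a linearly ordered set, such that $\kappa(u)>\kappa'(w)$ implies that $u,w$ are comparable. In time $O(s\log^2s)$ one can compute two hubs that together cover every such pair of distinct elements, taken in increasing $\prec$-order.

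*Proof.* Take disjoint copies $U,V$ of the domains of $\kappa,\kappa'$. Two copies of one element are equivalent and adjacent in $\prec$. Let $\pi$ sort $U\cup V$ by key, with $U$ first on ties. Let $\pi'$ list $U$ and then $V$, each in $\pi$-order. These orders disagree only on comparable pairs. Put $\sigma=\pi\vee\pi'$.

Suppose $w\in V$ precedes $u\in U$ in $\sigma$. This disagrees with $\pi'$, so the two are comparable. If $w\prec u$, then $\pi'$ would flip the pair and $\sigma$ would not, which is impossible. So $u\le w$. Thus $\alpha=-\sigma$ on $U$ and $\omega=-\sigma$ on $V$ form a hub.

If $\kappa(u)>\kappa'(w)$ and $u\prec w$, then $\pi$ flips the pair, so this hub covers it. For the pairs with $w\prec u$, exchange $U,V$ and reverse the order of the keys. ∎

## 5. Summaries of states

Put $L=\log_2(mn)$.

### Definition

Fix a state and a set $\mathcal E$ of open equations containing all hard ones. Join $u$ to $\varphi u$ whenever the exit equation of $u$ is outside $\mathcal E$. This splits the live literals into directed cycles and paths. The paths, which may consist of a single literal, are called *strands*.

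A strand $X$ has two *ports*: a first port $X^-$ and a last port $X^+$, carrying its first and last literals. They are distinct objects even if the literals coincide. The port literals are exactly the literals of the live variables in equations of $\mathcal E$. There are at most $8|\mathcal E|$ ports.

The *kind* of a port is its type together with "first" or "last", so there are 16 kinds. Ports inherit $\le$, and ports of the same kind inherit $\lhd$.

A linear order of the ports is *admissible* if it lists the kinds in a fixed order and extends $\lhd$. Any two admissible orders agree on incomparable pairs.

A *separator* is a pair of partial integer functions $(\lambda,\rho)$ on ports such that, for incomparable $u,w$,
$$\lambda(u)\ge\rho(w)\quad\Longrightarrow\quad\lambda(u)=\rho(w)\ \text{ and }\ u\lhd w. \tag{2}$$
It *separates* two ports $u,w$, comparable or not, if $\lambda(u)\ge\rho(w)$ or $\lambda(w)\ge\rho(u)$.

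A **summary** stores $\mathcal E$, the live variables of its equations, the pairs $(X^-,X^+)$, and the following data.

**(S1) Implications.** It stores a list of hubs, two admissible orders $\pi,\pi'$, and integers $\tau(u)$. For comparable ports, $u\le w$ holds exactly when $\tau(u)\le\tau(w)$. The relation $\le$ on ports must be the reflexive transitive closure of these *generating arcs*:

- strand arcs $X^-\leftrightarrow X^+$;
- equation arcs, the implications given by the two-literal clauses of equations in $\mathcal E$;
- hub arcs, the pairs covered by a stored hub;
- crossing arcs $u\to w$, where $\pi,\pi'$ order $u,w$ differently and $\tau(u)\le\tau(w)$.

**(S2) Labels.** Each strand has an integer $h(X)$ that determines the kind of $X^+$. If $X^+\lhd Y^+$, then $h(X)\le h(Y)$, and equality implies $X^-\lhd Y^-$.

**(S3) Separators.** It stores a list of separators. If $X^-,Y^-$ have the same kind and $h(X)\ne h(Y)$, then some stored separator separates them.

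The cycles and the interiors of strands are not stored.

### The initial summary

Take $\mathcal E$ to be all open equations, so each strand is a single literal. Let $h$ encode its type. Let $\tau$ number the strong components of the implication graph in topological order. Use no hubs or separators.

For each kind of port carrying positive literals $A_{ij}$, let $\pi$ sort lexicographically by $(j,i)$ and let $\pi'$ sort by $(-i,-j)$. Rotate the grid for the other letters, and reverse both orders for negative literals. These orders are admissible. Within a kind, they disagree exactly on the pairs related by chains of corner clauses. So (S1)–(S3) hold, and this summary is built in time $O(mnL)$.

### Updating a summary

**Proposition 6.** Suppose we have a summary of a consistent state with $s$ ports, $K=O(L)$ separators and $H=O(L^2)$ hubs. Set some live variables of equations in $\mathcal E$ to false and propagate. In time $O((s+1)L^4)$ we can decide whether the result is a consistent state. If it is, we can also compute a summary of it whose equation set consists exactly of its hard equations. This summary has at most $K+96$ separators and $H+4(K+64)$ hubs.

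*Proof.*

**Step 1: propagate.** Build a digraph $\Gamma$ of size $O(sL^2)$ whose reachability relation on ports is $\le$. Strand and equation arcs are included directly. A hub becomes a directed path through its values in increasing order, with arcs $u\to\alpha(u)$ and $\omega(w)\to w$.

The crossing arcs leaving a port go to two orthants in the coordinates $(\pi,\pi',\tau)$. A standard range tree expresses each orthant as $O(L^2)$ suffixes of $\tau$-sorted lists, where all lists together have length $O(sL^2)$. Represent each list by a directed path of auxiliary vertices with arcs to its ports, and each suffix by one arc into that path.

Propagation follows implications from port literals and applies the "at least one" clauses of hard equations. These clauses contain only port literals. So one incremental search of $\Gamma$ finds all port literals that become true. Any conflict is visible on the ports: if true port literals satisfy $u\le v$ and $w\le\neg v$, then $u\le\neg w$.

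Suppose there is no conflict. Each old strand is now entirely assigned or entirely live. Let $P$ be the set of live old ports. Delete the other ports from $\Gamma$, and add the implications of the equations that have become binary. By (†), the new preorder on $P$ is generated by these implications and the old generating arcs within $P$.

Any new equivalence $v\equiv\neg v$ uses a new implication, so its strong component contains a port literal and its negation. Computing the strong components of $\Gamma$ therefore decides consistency. It also gives the new numbers $\tau$.

From now on, $\le$, $\lhd$, $\varphi$, $\operatorname{in}$ and $\operatorname{out}$ refer to the new state. Incomparable ports were also incomparable before. Hence the old orders, hubs, labels and separators keep their defining properties on $P$.

**Step 2: concatenate strands.** For old strands, put $\theta X^-=X^+$, and put $\theta X^+=Y^-$ if $\varphi$ maps the last literal of $X$ to the first literal of $Y$. Then $\theta$ is a partial injection on $P$ with $\theta u\equiv u$. Its components are cycles and paths. The $\theta$-paths correspond to the new strands, and their ends are the new ports.

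Define lexicographically ordered labels
$$\beta(X^+)=(\text{kind},h(X)),\qquad \beta(X^-)=(\text{kind},\operatorname{in}(X^-)).$$
The label $\beta(u)$ determines whether $\theta^{-1}u$ exists. Define the word
$$W_t(u)=\bigl(\beta(u),\beta(\theta^{-1}u),\dots,\beta(\theta^{-(t-1)}u)\bigr),$$
padded with blanks where necessary. Induction using (S2) and Lemma 3(a,c) gives:

> **(P)** If $u\lhd w$, then $W_t(u)\le W_t(w)$ lexicographically. In case of equality, for each $e\le t$, either $\theta^{-e}$ is undefined at both ports or $\theta^{-e}u\lhd\theta^{-e}w$.

Let $M$ be the least power of two with $M\ge|P|$, and put $W=W_M$. Compute $\theta^{-t}$ and the ranks of the words $W_t$ for $t=1,2,4,\dots,M$ by prefix doubling [7].

Next add 64 separators, called *cuts*, one for each kind and each $a\in\{1,2,3,4\}$. The *value* of a first port is $\operatorname{in}$, and that of a last port is $\operatorname{out}$. On the chosen kind, put $\lambda=0$ where the value is at most $a$, and $\rho=0$ where it exceeds $a$. Leave both undefined elsewhere. Lemma 3(a) gives (2).

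Let $\mathcal S$ consist of the cuts and the old separators. Then:

> **(Q)** If $u,w$ have the same kind and no member of $\mathcal S$ separates them, then either $\theta$ is undefined at both, or it is defined at both and $\beta(\theta u)=\beta(\theta w)$.

For first ports this follows from (S3) and (S2). For last ports it follows from the cuts and Lemma 3(b).

**Step 3: transport the crossings.** Define $\prec$ by sorting $P$ by the new $\tau$, then by $\theta$-component, then arbitrarily. For ports in different components, their $\prec$-order depends only on the components.

A *parallel walk* of length $e\ge0$ from $(u,w)$ is the sequence $(\theta^au,\theta^aw)$, $0\le a\le e$, provided all these ports exist and $\beta(\theta^au)=\beta(\theta^aw)$ for $1\le a\le e$. We construct admissible orders $\sigma,\sigma'$ with this property:

> **(R)** Suppose $u,w$ lie in different $\theta$-components and $\pi,\pi'$ order them differently. Then $\sigma,\sigma'$ disagree on the last pair of every parallel walk of length less than $M$ from $(u,w)$.

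For an admissible order $\mu$, let $S_t\mu$ sort the ports by the key
$$\bigl(W_t(u),\ \mu(\theta^{-t}u)\bigr).$$
Use $\mu(u)$ as the second entry when $\theta^{-t}u$ does not exist; the word $W_t(u)$ determines which case applies. By (P), $S_t\mu$ is admissible. Using Lemma 4, define
$$\sigma_1=\pi\vee\pi',\qquad \sigma_{2t}=\sigma_t\vee S_t\sigma_t,\qquad \sigma=\sigma_M.$$
All these orders are admissible.

Let $u,w$ be as in (R). We claim that $\sigma_t$ flips the last pair of each parallel walk of length $e<t$. For $t=1$ this holds because one of $\pi,\pi'$ flips $u,w$. In passing to $2t$, the case $e<t$ is inherited. If $t\le e<2t$, then $W_t(\theta^eu)=W_t(\theta^ew)$. So $S_t\sigma_t$ orders this pair as $\sigma_t$ orders the pair $t$ steps earlier. The order $\prec$ also treats the two pairs alike. Hence $S_t\sigma_t$ flips the last pair, and so does $\sigma_{2t}$.

Define $\sigma'$ in the same way with $\wedge$. It leaves all these pairs unflipped, which proves (R).

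**Step 4: add hubs.** For each $(\lambda,\rho)\in\mathcal S$ and $\mu\in\{\sigma,\sigma'\}$, consider the lexicographic keys
$$\kappa(u)=(\lambda(u),\mu(u)),\qquad \kappa'(w)=(\rho(w),\mu(w)).$$
If $\kappa(u)>\kappa'(w)$, then $u,w$ are comparable. Otherwise (2) would give $\lambda(u)=\rho(w)$ and $\mu(u)<\mu(w)$. So Lemma 5 applies and gives two hubs. Add all these hubs to the old list, and replace every hub by its closure on $P$. Then:

> **(T)** Suppose $u\le w$, some member of $\mathcal S$ separates $u,w$, and $\sigma,\sigma'$ order them differently. Then a hub covers $(u,w)$.

To see this, name the two ports $v,v'$ so that $\lambda(v)\ge\rho(v')$. One choice of $\mu$ has $\mu(v)>\mu(v')$, so Lemma 5 covers the pair in increasing $\prec$-order. If that order is $(w,u)$, then $u\equiv w$, and the closure also covers $(u,w)$.

**Step 5: verify (S1).** Store $\sigma,\sigma'$, the new $\tau$ and the closed hubs, all restricted to the new ports. Every new generating arc is a valid implication. We must show that these arcs generate all implications.

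Let $u_0\le w_0$ be new ports. Take a path between them in $P$, made of old generating arcs and the implications added in Step 1. If a closed hub covers any arc of the path, it covers $(u_0,w_0)$, and we are done. Assume that no arc is covered. In particular, there are no old hub arcs on the path.

Consider an arc $u\to w$ of the path with $u$ on a $\theta$-path $X$. We show that $w$ lies on a $\theta$-path $Y$, and that either $X=Y$ or a new generating arc leads from $X$ to $Y$. Induction along the path then finishes the proof of (S1).

- Old strand arcs and arcs of binary equations stay in one $\theta$-component.
- Arcs of equations that are still hard give new equation arcs.
- Suppose $u\to w$ is an old crossing arc between different components. Its ends have the same kind. Apply $\theta$ to both until they are separated by $\mathcal S$ or $\theta$ is undefined at both. By (Q), this is a parallel walk. Its length is less than $M$, because $u$ lies on a path. By (R), $\sigma,\sigma'$ disagree on its last pair $(u',w')$, and $u\equiv u'\le w'\equiv w$. If that pair were separated, (T) and closure would cover $(u,w)$. So $u',w'$ are last ports of new strands, and $u'\to w'$ is a new crossing arc.

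**Step 6: restore (S2) and (S3).** For a new strand $X$, let $h(X)$ be the rank of $W(X^+)$. This word records the labels of the whole $\theta$-path, so (S2) follows from (P).

For each $(\lambda,\rho)\in\mathcal S$, define on new first ports
$$\lambda'(X^-)=\max_{u\in X}\,(\lambda(u),W(u)),\qquad \rho'(Y^-)=\min_{w\in Y}\,(\rho(w),W(w)).$$
The extrema range over those ports of the $\theta$-path where the function is defined. An empty range leaves the value undefined. Replace the resulting pairs by their ranks in one common sorted list.

We check (2). Suppose $X^-,Y^-$ are incomparable and $\lambda'(X^-)\ge\rho'(Y^-)$. Let $u,w$ attain the extrema. They are incomparable and $\lambda(u)\ge\rho(w)$, so $\lambda(u)=\rho(w)$ and $u\lhd w$. By (P), $W(u)\le W(w)$, so these words are equal. Thus $\lambda'(X^-)=\rho'(Y^-)$, and (P) gives $X^-\lhd Y^-$.

Store these $K+64$ separators, together with the 32 cuts on first ports, restricted to the new ports.

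For (S3), let $X^-,Y^-$ have the same kind, with $h(X)\ne h(Y)$. If their values of $\operatorname{in}$ differ, a cut separates them. Otherwise $W(X^-)=W(Y^-)$. Walk forwards along both $\theta$-paths. By (Q), the words $W$ stay equal until the walk reaches a separated pair or both paths end. Since $h(X)\ne h(Y)$, the paths cannot end with equal words. So there are $u\in X$ and $w\in Y$ with $W(u)=W(w)$ and, say, $\lambda(u)\ge\rho(w)$ for some member of $\mathcal S$. Then $\lambda'(X^-)\ge\rho'(Y^-)$, as required.

**Time.** There are $O(L)$ applications of Lemmas 4 and 5, each costing $O(sL^2)$. There are $O(L^2)$ hub closures, each linear in the size $O(sL^2)$ of $\Gamma$. All other work, including sorting, takes $O((s+1)L^3)$. ∎

## 6. Proof of Theorem 1

By transposition, assume $m\le n$. A realization contains cells $(k,1)$ and $(l,n)$ for some $k,l$. We run the algorithm on the input and on its left-right mirror image, so it suffices to succeed when some realization has $k\le l$.

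### Restrictions imposed by $k$ and $l$

In such a realization, $A$ lies strictly above row $k$ and $C$ strictly below it. Similarly, $B$ lies strictly above row $l$ and $D$ strictly below it. Rows $1,\dots,k$ therefore meet only the corners $A$ and $B$, which gives:

> (‡) The intervals in rows $1,\dots,k$ are nested and increasing.

Row $k$ occupies columns $1,\dots,r_k$. So a row $i\le k$ has at most $r_k-r_i$ cells of $A$. Symmetrically, $r_l\ge\dots\ge r_m$, and a row $i\ge l$ has at most $r_l-r_i$ cells of $D$.

Let $[1,m_1]$ be the longest prefix on which $r$ is nondecreasing. Let $[m_2,m]$ be the longest suffix on which it is nonincreasing. These intervals contain $k$ and $l$ respectively.

For $I=[k_1,k_2]\subseteq[1,m_1]$ and $J=[l_1,l_2]\subseteq[m_2,m]$, let $Z(I,J)$ consist of the variables

- $C_{ij}$ with $i\le k_1$;
- $A_{ij}$ with $i\ge k_2$ or $j>r_{k_2}-r_i$;
- $B_{ij}$ with $i\ge l_2$;
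- $D_{ij}$ with $i\le l_1$ or $n+1-j>r_{l_1}-r_i$.

If $k\in I$ and $l\in J$, all these variables are false in the realization.

### The algorithm

Run unit propagation on $\Phi$. Reject if the result is not a consistent state, and otherwise build its initial summary.

The search tree has root $([1,m_1],[m_2,m])$ and depth $\lceil\log_2m\rceil$. The children of $(I,J)$, at most four, are obtained by halving both intervals. Singletons are left unchanged. The initial summary serves as the parent of the root.

At node $(I,J)$, take the parent's summary. Set to false those variables of $Z(I,J)$ that are live in its stored equations, and apply Proposition 6. Discard the node and its subtree unless the result is a consistent state.

At depth $t$ there are $O(t+1)$ separators and $O((t+1)^2)$ hubs, so the proposition applies throughout.

### Running time

A hard equation at $(I,J)$ was also hard at the parent. Hence none of its live variables lies in $Z(I,J)$. A hard row equation has both $A,C$ live at one cell, or both $B,D$ live at one cell.

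In the first case, that cell satisfies $k_1<i<k_2$ and $j\le r_{k_2}-r_{k_1}$. The second case is symmetric. So the number of hard row equations is at most
$$(k_2-k_1)(r_{k_2}-r_{k_1})+(l_2-l_1)(r_{l_1}-r_{l_2}). \tag{3}$$

At depth $t$ there are at most $2^t$ choices for each of $I$ and $J$, and both $k_2-k_1$ and $l_2-l_1$ are at most $m/2^t$. By monotonicity,
$$\sum_I(r_{k_2}-r_{k_1})\le n,\qquad \sum_J(r_{l_1}-r_{l_2})\le n.$$
Thus (3) sums to at most $2mn$ over all nodes of one depth. By Lemma 2, these nodes have at most $6mn$ hard equations in total, and hence $O(mn)$ ports.

Each summary is used by at most four children. There are $O(L)$ depths and $O(m^2)\subseteq O(mn)$ nodes. Proposition 6 therefore gives total time $O(mnL^5)$.

### Correctness

A realization with $k\le l$ extends every state on the path to the leaf $(\{k\},\{l\})$, so that leaf survives.

Conversely, at a surviving leaf, (3) is zero. By Lemma 2, its state has no hard equations, and it is consistent. Collect the variables set to false on the path to this leaf, redo unit propagation on $\Phi$, and solve the remaining 2SAT instance. This takes time $O(mn)$ and gives a realization by Lemma 1. ∎

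## 7. Proof of Theorem 2

The notation in this section is local. The reduction passes through subsequence matching with bounded gaps, whose OV-hardness was shown by Day, Kosche, Manea and Schmid [6]. We prove the variant that we need.

### From OV to matching with gaps

Let the lists be $U_1,\dots,U_N$ and $V_1,\dots,V_N$. We may assume that all sets are nonempty. Repeat each $V_b$ three times consecutively, and add $N+2$ copies of $V_1$ at each end. Call the result $V'_1,\dots,V'_Q$, where $Q=5N+4$. Define subsets of $[d]\times\mathbb Z_3$ by
$$F_0=[d]\times\{1,2\},\qquad F_t=U_t\times\{t+1\}\quad(1\le t\le N),$$
$$F_{N+1}=[d]\times\{N+1,N+2\},\qquad G_z=V'_z\times\{z\}.$$
A *matching* is a sequence $z_0,\dots,z_{N+1}\in[Q]$ with $z_t-z_{t-1}\in\{1,2\}$ and $F_t\cap G_{z_t}=\varnothing$ for all $t$.

In a matching, the offset $z_t-t$ grows by 0 or 1 at each step. Modulo 3, it starts at 0 and ends at 2. So it is congruent to 1 at some $t\in[N]$, and there $U_t\cap V'_{z_t}=\varnothing$.

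Conversely, suppose $U_t\cap V_b=\varnothing$. Among the three consecutive copies of $V_b$, choose the position $z\equiv t+1\pmod 3$. Use offset $z-t-1$ before $t$, offset $z-t$ at $t$, and offset $z-t+1$ afterwards. The padding keeps all positions in $[Q]$, and this is a matching.

### From matchings to staircases

Given nonnegative integers $a_1,\dots,a_p$ and $b_1,\dots,b_q$, a *staircase* is an integer sequence $1\le x_1\le\dots\le x_p\le q$ such that

- $x_i-x_{i-1}\le a_i$ for all $i$, where $x_0=0$;
- each value $j$ occurs at most $b_j$ times.

Form $b$ by concatenating one block of $3d+1$ entries for each $G_z$. The block starts with 5. For each element of $[d]\times\mathbb Z_3$, it then has 3 if the element lies in $G_z$, and 4 otherwise.

Form the indices $1,\dots,p$ from one block of $3d+1$ consecutive *groups* for each $F_t$. The first group has 5 indices. For each element of $[d]\times\mathbb Z_3$, there follows a group of 4 indices if the element lies in $F_t$, and of 3 otherwise.

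Put $a_1=q$. Put $a_i=3d+2$ at the first index of each later block, $a_i=1$ at the first index of every other group, and $a_i=0$ elsewhere.

In a staircase, each group takes a single value. Different groups take different values, since $3+3>5$. So the groups of a block take consecutive values, beginning at an entry 5 of $b$. The block of $F_t$ is therefore aligned with the block of some $G_z$, and it fits exactly when $F_t\cap G_z=\varnothing$. The bound $3d+2$ allows $z$ to advance by exactly 1 or 2.

Hence a staircase exists exactly when a matching does. Moreover, $p$, $q$, $\sum a_i$ and $\sum b_j$ are all $\Theta(Nd)$, and $\sum b_j>p$.

### From staircases to polyominoes

Put
$$\bar a_i=a_1+\dots+a_i,\qquad \bar b_j=b_j+\dots+b_q,\qquad q'=\bar a_p,\qquad p'=\bar b_1-p,$$
and let $e=2p+p'+2q+q'+4$. Prescribe the following sums. Within a band, $i$ counts rows from the top and $j$ counts columns **from the right**.

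| Rows, top to bottom | Sum | Columns, left to right | Sum |
|---|---|---|---|
| $e$ rows | $1$ | $e$ columns | $1$ |
| $I_1$: $p$ rows | $\bar a_i+1$ | $J_1$: $q$ columns | $\bar b_j+1$ |
| row $k$ | $e+q+q'+2$ | column $f$ | $e+p+p'+2$ |
| $I_2$: $p'$ rows | $q+q'+2$ | $J_2$: $q'$ columns | $p+p'+2$ |
| row $l$ | $2e+q+q'+2$ | column $g$ | $2e+p+p'+2$ |
| $I_3$: $p$ rows | $q+q'-\bar a_i+1$ | $J_3$: $q$ columns | $p+p'-\bar b_j+1$ |
| $2e$ rows | $1$ | $2e$ columns | $1$ |

This instance has $m,n=\Theta(Nd)$ and is built in time $O(Nd)$.

**A realization gives a staircase.** By connectivity, the cells of the first $e$ rows lie in one column, and so do the cells of the last $2e$ rows. There are fewer than $e$ other rows. Column $g$ has sum greater than $2e$, so it contains the cells of the last $2e$ rows. Column $f$ avoids those rows and has sum greater than $e$, so it contains the cells of the first $e$ rows. The same argument applies to rows $k$ and $l$. Convexity now determines four lines:

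- column $f$ runs from the top to row $l$;
- column $g$ runs from row $k$ to the bottom;
- row $k$ runs from the left edge to column $g$;
- row $l$ runs from column $f$ to the right edge.

Let row $i$ of $I_1$ have $x_i$ cells to the left of column $f$. It then has $y_i=\bar a_i-x_i\ge0$ cells to the right. By (‡), both sequences are nondecreasing, so $0\le x_i-x_{i-1}\le a_i$. Also $x_i\le q$, because the first $e$ columns contain only cells of row $k$.

Column $j$ of $J_1$ has $\xi_j=|\{i:x_i\ge j\}|$ cells above row $k$, and $\eta_j=\bar b_j-\xi_j$ cells below it. The transpose of (‡) gives $\eta_1\ge\dots\ge\eta_q\ge0$. So the value $j$ occurs $\xi_j-\xi_{j+1}\le b_j$ times. Finally, row $l$ misses $J_1$, so $\eta_1\le p'$. This gives $\xi_1=p$, that is, $x_1\ge1$. Thus $x$ is a staircase.

**A staircase gives a realization.** Define $y_i,\xi_j,\eta_j$ by the same formulas. Then
$$0\le y_1\le\dots\le y_p\le q',\qquad p'=\eta_1\ge\dots\ge\eta_q\ge0.$$
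Take the four lines above and all of $I_2\times J_2$. Add the following cells:

- in $I_1\times J_1$, right-justified rows of lengths $x_i$;
- in $I_1\times J_2$, left-justified rows of lengths $y_i$;
- in $I_2\times J_1$, top-justified columns of lengths $\eta_j$.

Fill $I_3\times J_3$, $I_3\times J_2$ and $I_2\times J_3$ with translates of the complements of these three patterns, respectively.

The monotonicity of $x,y,\eta$ makes every row and column an interval. The rows of $I_1$, $I_2$ and $I_3$ have sums
$$x_i+1+y_i,\qquad q+q'+2,\qquad (q'-y_i)+1+(q-x_i).$$
The columns of $J_1$, $J_2$ and $J_3$ have sums
$$\xi_j+1+\eta_j,\qquad p+p'+2,\qquad (p'-\eta_j)+1+(p-\xi_j).$$
These are the prescribed values, and the four lines give the remaining sums. Every cell is joined along its row or column to one of the four lines, whose union is connected. So this set is a realization. ∎
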